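\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caE}{\mathcal E}
\newcommand{\caF}{\mathcal F}
\newcommand{\caH}{\mathcal H}
\newcommand{\caK}{\mathcal K}
\newcommand{\caM}{\mathcal M}
\newcommand{\caN}{\mathcal N}
\newcommand{\caP}{\mathcal P}
\newcommand{\caQ}{\mathcal Q}
\newcommand{\caU}{\mathcal U}
\newcommand{\ev}{{\rm ev}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\title{Type of local von Neumann algebras in chiral phases}
\author{Claude}
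\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every state in the phase of Kitaev's chiral honeycomb model, or in the phase of a Chern insulator, has cone algebras of type $III_1$. We prove this without assuming any symmetry, translation invariance or Haag duality. For cones, it settles a conjecture of van Luijk, Stottmeister and Wilming.
\end{abstract}

\section{Introduction}\label{intro}

Ogata \cite{O} proved that the algebras of convex cones in abelian quantum double models are of type $II_\infty$, unlike the type $III_1$ algebras of quantum field theory. Jones, Naaijkens, Penneys and Wallick \cite{JNPW} then found cone algebras of type $III$ in Levin--Wen models. These results concern particular solvable states, and the type can change inside a phase. In fact, van Luijk, Stottmeister and Wilming \cite{LSW} observed that every two-dimensional phase contains a model of type $III_1$. They conjectured that there are topological phases in which \emph{all} representatives are of type $III_1$ (see Question 4 there). To our knowledge, no phase was known even to exclude type $II_\infty$ for every cone. In this paper we show that the chiral phases of free fermions and of Kitaev's spin models force type $III_1$.

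We first fix the setting. Each site of $\bbZ^2$ carries the algebra ${\rm CAR}(\bbC^m)\otimes M_d$, with $m\ge0$ and $d\ge1$ independent of the site. The case $m=0$ is a spin system. For $X\subset\bbZ^2$, let $\caB_X$ be the graded tensor product over $X$, and put $\caB=\caB_{\bbZ^2}$. A superscript $\ev$ indicates the even part. All states are even, and $\omega\otimes\omega'$ is the state of two stacked systems. A \emph{product state} is a product of pure states of single sites.

An \emph{interaction} assigns to each finite $X$ an even self-adjoint $\Phi(X,t)\in\caB_X$, measurable in $t\in[0,1]$, such that
\begin{align}\label{int}
\sup_{t,z}\sum_{X\ni z}(1+\diam X)^k\|\Phi(X,t)\|<\infty\qquad\text{for all }k.
\end{align}
Its time-one evolution is a \emph{locally generated automorphism} (LGA). Two states $\omega,\omega'$ are \emph{in the same phase} if
\[
\omega\otimes\varepsilon=(\omega'\otimes\varepsilon')\circ\alpha
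\]
for some product states $\varepsilon,\varepsilon'$ and some LGA $\alpha$. For phases of spin systems, $\varepsilon$ and $\varepsilon'$ are states of spin systems. This relation includes finite depth circuits and gapped paths of Hamiltonians \cite{BMNS,NSY}. A state of the form $\varepsilon\circ\alpha$ is called \emph{trivial}.

A smooth projection-valued function on the Brillouin torus defines a gauge invariant quasi-free state. The phase of this state depends only on the Chern number $\nu$, and we denote it by $\caP_\nu$. A general member of $\caP_\nu$ is not quasi-free, gauge invariant or translation invariant.

A \emph{cone} is an open or closed sector of $\bbR^2$, with any apex and any opening angle in $(0,2\pi)$. We say that a von Neumann algebra is \emph{of type $III_1$} if it is a finite direct sum of type $III_1$ factors. For fermions there can be two summands. We write $\pi_\omega$ for the GNS representation of $\omega$.

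\begin{thm}\label{mainf}
Let $\omega$ be a state such that $\omega^{\otimes N}\in\caP_\nu$ for some $N\ge1$ and $\nu\neq0$. Then $\pi_\omega(\caB_{\Gamma\cap\bbZ^2})''$ is of type $III_1$ for every cone $\Gamma$.
\end{thm}

The case $N=2$ covers the phase of the $p+ip$ superconductor. For spin systems we consider the states $\omega_K$ which Kitaev \cite{K} obtained by coupling free Majorana fermions of Chern number $\nu$ to a $\bbZ_2$ gauge field. We recall them in section \ref{spin}. The basic example, with $\nu=\pm1$, is the ground state of the honeycomb model in its non-abelian phase.

\begin{thm}\label{mains}
Let $\omega$ be a state of a spin system in the phase of $\omega_K$, with $\nu\ne0$. Then $\pi_\omega(\caB_{\Gamma\cap\bbZ^2})''$ is a type $III_1$ factor for every cone $\Gamma$.
\end{thm}

These factors are injective, so they are all isomorphic \cite{H}. By \cite{LSWW}, every normal state on them is embezzling. The question in \cite{LSW} is phrased for general regions containing arbitrarily large balls. We answer it for cones, the regions studied in \cite{O,JNPW}. Regions with irregular boundary are not treated here.

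The idea of the proof is as follows. Suppose that the modular group of a half-plane is periodic. We stack $\omega$ with a state of opposite Chern number, built so that its modular flow over one period is a lattice translation. The stack is trivial, so it can be disentangled away from the boundary line. This gives an essentially one-dimensional state whose modular flow carries entanglement in one direction only. We show that no such state exists, because the modular flow preserves the entropy of every part of the half-plane. Entropy is not continuous in infinite volume, and the step which makes this argument valid is a uniform second moment bound, Lemma \ref{moment}. Type $III_0$ is reduced to the semifinite case by a limit of translates. Spins are reduced to fermions by gauge fixing.

The picture of a current carried by the modular flow of a chiral state is due to Kim, Shi, Kato and Albert \cite{KSKA}. Fan \cite{F} used entanglement transport under modular flow to argue against gravitational anomalies in one-dimensional lattice systems. Li, Lin, McGreevy and Shi \cite{LLMS} used modular flow to show that chirality conflicts with a strict area law. We assume neither conformal invariance nor a Markov property. The reduction of an invertible state to a strip is a familiar device (see for example \cite{S}).

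\section{Reduction to a half-plane}\label{red}

This section collects the locality facts that we need. We write $z=(x,y)$ and
\[
\Lambda=\{y\ge1\},\qquad L=\{x\le0\},\qquad R=\{x\ge1\},\qquad Q_r=[-r,r]^2,
\]
all regarded as subsets of $\bbZ^2$. The shift by one step to the right is $\tau$, and $B(z,r)$ is the Euclidean ball. The letter $f$ denotes decreasing functions with $f(r)=O(r^{-\infty})$.

If $\Phi$ generates $\alpha$, then $\alpha_Y$ is generated by the terms with $X\subset Y$. We say that $\Phi$ is \emph{concentrated near} $Y$ if (\ref{int}) holds with $1+\diam X+{\rm dist}(z,Y)$ in place of $1+\diam X$. The following is standard; see \cite{NSY,NSY2,KS} for the Lieb--Robinson estimates behind it.

\begin{lem}\label{lr}
Let $\Phi$ generate $\alpha$. The bounds in (a) and (b) depend only on the bounds for $\Phi$.
\begin{description}
\item[(a)] Fix $Z\subset\bbZ^2$ and radii $r_z>0$, $z\in Z$. Let $\alpha'$ be obtained by deleting terms of $\Phi$, none of which is contained in one of the balls $B(z,r_z)$. If $\Phi$ does not act on $Z'$, then
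\[
\|\alpha(a)-\alpha'(a)\|\le\|a\|\sum_{z\in Z}f(r_z),\qquad a\in\caB_{Z\cup Z'}.
\]
\item[(b)] For any $Y$ we have $\alpha=\alpha_\partial\circ(\alpha_Y\otimes\alpha_{Y^c})$. Here $\alpha_\partial$ is generated by an interaction concentrated near $Y$, near $Y^c$, and near every set near which $\Phi$ is concentrated.
\item[(c)] Every sequence of translates of $\alpha$ has a subsequence converging pointwise to an LGA.
\item[(d)] Let $P_\lambda$ be a $C^1$ path of projections on $\ell^2(\bbZ^2)\otimes\bbC^m$. Suppose that the kernels of $P_\lambda$ and $\dot P_\lambda$ are bounded by $f(|z-z'|)$. Then the corresponding quasi-free states differ by LGAs.
\end{description}
\end{lem}
\begin{proof}
Part (a) follows from Duhamel's formula and the Lieb--Robinson bound. Indeed, for every $z\in Z$, a deleted $X$ satisfies $\diam X\ge r_z/2$ or ${\rm dist}(z,X)\ge r_z/2$. In (b), the generator of $\alpha_\partial$ is the sum of the time-evolved terms meeting both $Y$ and $Y^c$. For (c), take weak$*$ limits of the functions $\Phi(X,\cdot)$. The finite volume evolutions then converge, and (a) is uniform. For (d), second quantize $i[\dot P_\lambda,P_\lambda]$.
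\end{proof}

We often use (a) in the following form. Suppose that the neighborhoods $Z_i^+=\bigcup_{z\in Z_i}B(z,r_z)$ of some sets $Z_i$ are disjoint. Then on $\caB_{\cup Z_i}$, the map $\alpha$ is within $\sum_zf(r_z)$ of $\bigotimes_i\alpha_{Z_i^+}$. Hence a trivial state is, on $\caB_{\cup Z_i}$, within $\sum_zf(r_z)$ of a state which factorizes over the $Z_i$. We refer to this as \emph{clustering}.

Vector bundles on the two-torus are classified by rank and Chern number. Together with (d), this shows that $\caP_\nu$ is well defined, that $\nu$ is additive under stacking, and that $\caP_0$ is the phase of product states.

\begin{lem}\label{flat}
For every cone $\Gamma$ there is a bi-Lipschitz bijection of $\bbZ^2$ which maps $\Gamma\cap\bbZ^2$ onto $\Lambda$ and preserves each $\caP_\nu$.
\end{lem}
\begin{proof}
Bi-Lipschitz bijections preserve product states and LGAs, so it is enough to follow one member of $\caP_\nu$. The group $SL_2(\bbZ)$ preserves Chern numbers. Using it, we may assume that the upward direction is interior to $\Gamma$ and the downward direction is exterior. Then $\Gamma\cap\bbZ^2=\{y>g(x)\}$ for a Lipschitz function $g:\bbZ\to\bbZ$. We apply the shear $(x,y)\mapsto(x,y-g(x))$.

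Choose $P(k_1,k_2)$ of Chern number $\nu$ which equals a constant matrix $P_\infty$ for $\pi/2\le|k_2|\le\pi$. Let $V_\lambda$ act on the column $x$ as multiplication by $e^{i\lambda g(x)k_2}$, where $k_2\in(-\pi,\pi)$. Then $V_1$ is the shear. The kernel of $V_\lambda PV_\lambda^*-P_\infty$ between the columns $x$ and $x'$ is
\[
e^{i\lambda(g(x)-g(x'))k_2}\,(P-P_\infty)(x-x',k_2).
\]
It is smooth and compactly supported in $k_2$, and all its derivatives decay rapidly in $x-x'$. So Lemma \ref{lr}(d) applies.
\end{proof}

Let $\rho$ be a pure state with GNS triple $(\caH,\pi,\Omega)$. We say that $\rho$ \emph{splits along} $Z$ if $\pi(\caB_Z)''$ is a type $I$ factor. In that case $\caH=\caH_Z\otimes\caH_{Z^c}$. A unit vector then has a reduced density matrix $D_Z$. We put $K_Z=-\log D_Z$ on the support of $D_Z$, and $K_Z=0$ on its kernel.

\begin{lem}\label{strip}
Let $\omega$ be trivial. There is an LGA $\gamma=\gamma_\Lambda\otimes\gamma_{\Lambda^c}$ such that $\rho=\omega\circ\gamma$ has the following properties.
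\begin{description}
\item[(i)] On $\{z\notin Q_\ell:|y|>|x|/2\}$, the state $\rho$ is within $O(\ell^{-\infty})$ of a product state.
\item[(ii)] If $Z$ is $R$ or one of the $Q_r$, then $\rho$ splits along $Z$ and $\|K_Z\Omega\|\le C_0$.
\end{description}
The constants are the same for all horizontal translates of $\omega$.
\end{lem}
\begin{proof}
Write $\omega=\varepsilon\circ\beta\circ\gamma^{-1}$ by Lemma \ref{lr}(b), with $\beta$ concentrated near the line $y=0$. The terms of $\beta$ meeting the set in (i) have total norm $O(\ell^{-\infty})$. This proves (i).

Now apply Lemma \ref{lr}(b) to $\beta$ and $Z$. The boundary factor is concentrated near the one or two points where the boundary of $Z$ meets the line. Hence $\beta=\Ad w\circ(\beta_Z\otimes\beta_{Z^c})$, where $w$ is within $O(\ell^{-\infty})$ of a unitary supported within distance $\ell$ of these points. So $\rho$ splits along $Z$, and $\Omega$ is within $O(\ell^{-\infty})$ of a vector of Schmidt rank $e^{C\ell^2}$. The eigenvalues of $D_Z$ below $e^{-2C\ell^2}$ therefore sum to $O(\ell^{-\infty})$. This bounds $\|K_Z\Omega\|^2=\Tr D_Z(\log D_Z)^2$.
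\end{proof}

We also need two general facts about types.

\begin{lem}\label{tomi}
Let $\pi$ be a representation of a unital $C^*$-algebra $\caA$, and let $\iota$ be a unital $*$-homomorphism from $\caA$ to a semifinite von Neumann algebra $\caN$. Suppose that $\caE:\caN\to\pi(\caA)''$ is nonzero, normal and completely positive, and that $\caE(\iota(a)x\iota(b))=\pi(a)\caE(x)\pi(b)$. Then $\pi(\caA)''$ is not of type $III$.
\end{lem}
\begin{proof}
The element $\caE(1)$ is central. After passing to a direct summand and normalizing, we may assume $\caE(1)=1$. Then $\caE$ restricts to a normal $*$-homomorphism of $\iota(\caA)''$ onto $\pi(\caA)''$. Let $q$ be the support of this homomorphism. We obtain a normal conditional expectation of $q\caN q$ onto $q\iota(\caA)''\cong\pi(\caA)''$. By Tomiyama's theorem \cite{T}, the range of a normal conditional expectation on a semifinite algebra is semifinite.
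\end{proof}

\begin{lem}\label{even}
Let $\omega$ be pure and $\caM=\pi_\omega(\caB_X)''$. Then $\caM$ is a factor or a sum of two isomorphic factors. If $\caM$ is of type $III_1$, so is $\caM^\ev$. If $\caM^\ev$ is not of type $III$, then $\caM$ is semifinite.
\end{lem}
\begin{proof}
An even central element of $\caM$ commutes with $\pi_\omega(\caB)$. So the parity acts ergodically on the center, which gives the first claim.

The algebra $\caM^\ev$ is a corner of $\caM\rtimes\bbZ_2$. An algebra is of type $III_1$ exactly when its continuous core has finite-dimensional center \cite{Ta}. The core of $\caM\rtimes\bbZ_2$ is a $\bbZ_2$-crossed product of the core of $\caM$, so it inherits this property. This gives the second claim. For the third, apply Lemma \ref{tomi} to the canonical expectation onto $\caM$, restricted to the semifinite part of $\caM\rtimes\bbZ_2$.
\end{proof}

Stacking with a product state, or adding finitely many sites to $X$, tensors $\caM$ with a type $I$ factor. Neither operation affects whether $\caM$ is of type $III_1$.

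\section{The modular flow of a half-plane}\label{mod}

In this section we let the modular flow act on $\Lambda$ while $\Lambda^c$ is kept fixed. The first lemma is a form of Araki's martingale theorem \cite{A}. We include a proof because our states need not be faithful.

Let $\caM$ be a von Neumann algebra and $\Omega$ a unit vector. Let $p\in\caM$ be the support of its vector state $\omega$, and let $\sigma_t$ be the modular group of $\omega$ on $p\caM p$. For a faithful normal state $\varphi$ on $\caM$, the Connes cocycle $w_t=[D\varphi:D\omega]_t$ satisfies
\begin{align}\label{coc}
w_t^*\sigma_t^\varphi(a)w_t=\sigma_t(pap),\qquad a\in\caM.
\end{align}

\begin{lem}\label{mart}
Let $\caM_r$ be increasing unital full matrix subalgebras generating $\caM$. Let $\varphi_r,D_r\in\caM_r$ be the densities of $\varphi$ and $\omega$. Then
\[
\varphi_r^{it}aD_r^{-it}\Omega\to\sigma_t^\varphi(a)w_t\Omega,\qquad a\in\textstyle\bigcup_r\caM_r.
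\]
\end{lem}
\begin{proof}
The relative modular operator $\Delta$ on $\overline{\caM\Omega}$ is given by the closure of the form $a\Omega\mapsto\varphi(apa^*)$. It is injective, and $\Delta^{it}a\Omega=\sigma^\varphi_t(a)w_t\Omega$. Let $G$ be $(1+\Delta)^{-1}$, extended by zero on the orthogonal complement. Then
\[
\langle\xi,(1-G)\xi\rangle=\inf_{a\in\caM}\left(\|\xi-a\Omega\|^2+\varphi(aa^*)\right).
\]
The same formula holds for $\caM_r$ and its operator $G_r$. By the Kaplansky density theorem, $G_r$ increases strongly to $G$. Now apply the bounded function $(\lambda^{-1}-1)^{it}$. Its only discontinuities are at $0$ and $1$, which carry no spectral weight of $a\Omega$ for $G$.
\end{proof}

Now let $\omega$ be a pure state on $\caB$ with GNS triple $(\caH,\pi,\Omega)$. Take $\caM=\pi(\caB_\Lambda)''$ and an even $\varphi$. For $a\in\caB_\Lambda$ and $b\in\caB_{\Lambda^c}$, we define
\begin{align}\label{flow}
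\omega_t(ab)=\langle\Omega,\sigma_t(p\pi(a)p)\pi(b)\Omega\rangle,\qquad \pi_t(ab)=\sigma_t^\varphi(\pi(a))\pi(b).
\end{align}
Then $\pi_t$ is an irreducible representation of $\caB$. By (\ref{coc}), $\omega_t$ is its vector state for $w_t\Omega$. The state $\omega_t$ agrees with $\omega$ on $\caB_\Lambda$ and on $\caB_{\Lambda^c}$. Moreover
\begin{align}\label{cov}
(\omega\circ\gamma)_t=\omega_t\circ\gamma\quad\text{for }\gamma=\gamma_\Lambda\otimes\gamma_{\Lambda^c},\qquad(\omega\otimes\omega')_t=\omega_t\otimes\omega'_t.
\end{align}
The first identity is immediate from (\ref{flow}). For the second, take $\caM_r=\pi(\caB_{\Lambda\cap Q_r})$. Lemma \ref{mart} shows that $\omega_t$ is the weak$*$ limit of the vector states of $D_r^{-it}\Omega$ in $\pi$, and these states factorize under stacking.

We call $\omega$ \emph{periodic} if there is $T>0$ with the following property: for every $t\in T\bbZ$, the state $\omega_t$ is a norm limit of states $\omega\circ\Ad u$ with $u$ an even local unitary. By (\ref{cov}), periodicity passes to tensor powers and to stacks with product states.

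\begin{lem}\label{per}
If the summands of $\caM$ are semifinite, or of type $III_\lambda$ with $0<\lambda<1$, then $\omega$ is periodic.
\end{lem}
\begin{proof}
In these cases $\sigma_s=\Ad v$ for some $s>0$ and some unitary $v\in p\caM p$ \cite{Ta}. If $\theta$ is the parity automorphism, then $\theta(v)v^*$ is central. So $v\theta(v)$ is even and implements $\sigma_{2s}$. Put $u=v\theta(v)+1-p$. Then $\omega_{2ns}$ is the vector state of $u^{-n}\Omega$ in $\pi$. The Kaplansky density theorem completes the proof.
\end{proof}

\section{A Chern insulator whose modular flow is a translation}\label{aux}

The restriction of a chiral state to a half-plane is expected to look like a thermal chiral edge \cite{QKL}. Here we build a state for which this is exact, at a prescribed temperature.

\begin{lem}\label{chi}
Let $T>0$ and $\nu\ne0$. There are $t_0\in\{T,-T\}$ and a $\tau$-invariant state $\chi\in\caP_\nu$, not factorizing over $\Lambda$ and $\Lambda^c$, such that
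\[
\chi_{nt_0}(ab)=\chi(\tau^n(a)b),\qquad a\in\caB_\Lambda,\quad b\in\caB_{\Lambda^c},\quad n\in\bbZ.
\]
\end{lem}
\begin{proof}
By reflecting $x$ and stacking identical copies, it suffices to obtain one of $\nu=\pm1$.

Let $e_y,e_y'$ ($y\in\bbZ$) be the standard basis of $\ell^2(\bbZ)\otimes\bbC^2$. Choose a smooth path $G(s)$ of unit vectors which rotates $e_0$ to $e_0'$ on $[0,\frac12]$ and $e_0'$ to $e_1$ on $[\frac12,1]$, and is constant near $0,\frac12,1$. Extend it to $\bbR$ by letting $G(s+1)$ be the shift of $G(s)$. For each $s$, the vectors $G(s+j)$, $j\in\bbZ$, are orthonormal. With $k$ the horizontal momentum, the operator
\[
\sum_{s\in k/2\pi+\bbZ}|G(s)\rangle\langle G(s)|
\]
is a translation invariant projection with a single band. The vertical Fourier transform of $G(s)$ trivializes this band over $0\le s\le1$, with transition function $e^{\pm ik_2}$. So its Chern number is $\pm1$.

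Fold $\bbZ$ by the maps $y\mapsto|y|+1$ and $y\mapsto-|y|$, recording the sign of $y$ in an internal index. This gives isometries $J_+$ and $J_-$ of $\ell^2(\bbZ)\otimes\bbC^2$ into the parts $y\ge1$ and $y\le0$ of $\ell^2(\bbZ)\otimes\bbC^4$. Put
\[
F(s)=\frac1{1+e^{-2\pi s/T}},\qquad v(s)=\sqrt{F(s)}\,J_+G(s)+\sqrt{1-F(s)}\,J_-G(s).
\]
For $0\le\lambda\le\pi/2$, let
\[
v_\lambda(s)=\cos\lambda\,v(s)\oplus\sin\lambda\,G(s),\qquad P_\lambda(k)=\sum_{s\in k/2\pi+\bbZ}|v_\lambda(s)\rangle\langle v_\lambda(s)|.
\]
The vectors in this sum are orthonormal. The component of $v_\lambda(s)$ at $y$ decays exponentially in $|y-s|$, and so do all its derivatives. By Lemma \ref{lr}(d), the quasi-free state $\chi$ of $P_0$ belongs to $\caP_{\pm1}$. It does not factorize, since $P_0$ has nonzero matrix elements between $\Lambda$ and $\Lambda^c$.

The vectors $J_+G(s)$ identify $L^2(\bbR,ds)$ with a subspace $\caK$ of the one-particle space of $\Lambda$. The compression of $P_0$ to $\Lambda$ is multiplication by $F$ on $\caK$, and zero on $\caK^\perp$. So $\chi|_{\caB_\Lambda}$ is the product of a quasi-free KMS state over $\caK$ and the Fock vacuum over $\caK^\perp$. Its support is the vacuum projection of $\caK^\perp$. Its modular group acts on $\caK$ by $(F/(1-F))^{it}=e^{2\pi ist/T}$. The shift $\tau$ preserves $\caK$ and acts on it by $e^{\pm2\pi is}$. The claim now follows from (\ref{flow}).
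\end{proof}

\section{Estimates on modular Hamiltonians}\label{est}

In this section $\Psi$ is a unit vector in a tensor product of Hilbert spaces. For a group $X$ of tensor factors, $D_X$ and $K_X$ refer to $\Psi$, and $U_X=e^{isK_X}$ with $|s|\le1$. The Schmidt decomposition gives $U_X\Psi=U_{X^c}\Psi$. The operators $K_X$ of disjoint groups commute, so we regard them as random variables in the state $\Psi$. We write $\bbE$ and $\bbP$ accordingly.

\begin{lem}\label{calc}
\begin{description}
\item[(a)] For a partition into three groups $A,B,E$, we have $\|(K_A-K_B)\Psi\|\le\|K_E\Psi\|+2$.
\item[(b)] If $S$ has dimension $d_S<\infty$, then $\|U_{XS}\Psi-U_X\Psi\|\le|s|(\log d_S+4)$.
\item[(c)] If $\|D_{XY}-D_X\otimes D_Y\|_1\le\delta$, then $\|U_{XY}\Psi-U_XU_Y\Psi\|\le4\sqrt\delta$.
\end{description}
\end{lem}
\begin{proof}
(a) Let $q$ be the support of $D_{BE}$. Then $\bbE e^{K_A-K_B-K_E}=\Tr q(D_B\otimes D_E)\le1$, and likewise with $A$ and $B$ exchanged. Hence $\bbP(|K_A-K_B|-K_E>h)\le2e^{-h}$, which gives (a).

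(b) From $\bbE e^{K_S}\le d_S$ we get $\|K_S\Psi\|\le\log d_S+2$. Let $Z$ be the complement of $XS$. Then $U_{XS}\Psi=U_Z\Psi$ and $\|(U_Z-U_X)\Psi\|\le|s|\,\|(K_Z-K_X)\Psi\|$. Apply (a).

(c) Enlarge the remaining tensor factor if necessary. By Uhlmann's theorem, $D_X\otimes D_Y$ has a purification $\Psi'$ with $\|\Psi-\Psi'\|\le\sqrt\delta$. Regard $\Psi$ as a Hilbert--Schmidt operator into $\caH_{XY}$. Then $U_{XY}\Psi=(\Psi\Psi^*)^{-is}\Psi$. The function $\lambda|\lambda|^{-2is}$ on $\bbR$ has Lipschitz constant at most $\sqrt5$. Such a function is Lipschitz with the same constant on self-adjoint Hilbert--Schmidt operators. Apply this to the self-adjoint dilations of $\Psi$ and $\Psi'$. We get $\|U_{XY}\Psi-U_XU_Y\Psi'\|\le\sqrt{5\delta}$, and (c) follows.
\end{proof}

The lemma also holds for fermions, for vectors of definite parity. Each assertion involves a partition into three parts. A Jordan--Wigner transformation for these three parts turns it into the assertion above, since all density matrices are even.

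The next estimate does not depend on the dimension.

\begin{lem}\label{moment}
Let $\Omega\in\caH_1\otimes\caH_2$ be a unit vector with $\dim\caH_1<\infty$, and let $D$ be its density matrix on $\caH_1$. Let $Y=a\otimes1-1\otimes b$, where $a,b$ are self-adjoint and $\Omega$ is in the domain of $1\otimes b$. Then $\Psi=D^{it}\Omega$ satisfies
\[
\langle\Psi,Y\Psi\rangle=\langle\Omega,Y\Omega\rangle,\qquad\|Y\Psi\|^2\le2(1+4t^2)\|Y\Omega\|^2.
\]
\end{lem}
\begin{proof}
The two vectors have the same marginals, which gives the equality. Write $\Omega=\sum_i\lambda_i|i\rangle|i\rangle$ with $\lambda_i>0$. Outside the span of the vectors $|i\rangle|j\rangle$, the components of $Y\Psi$ and $Y\Omega$ have the same norm.

Fix $i,j$, and put $c_\pm=a_{ij}\pm b_{ji}$ and $\mu_i=\lambda_i^{1+2it}$. We have $(Y\Omega)_{ij}=a_{ij}\lambda_j-b_{ji}\lambda_i$ and $\overline{(Y\Omega)_{ji}}=a_{ij}\lambda_i-b_{ji}\lambda_j$. Hence
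\[
|(Y\Omega)_{ij}|^2+|(Y\Omega)_{ji}|^2=\tfrac12|c_-|^2(\lambda_i+\lambda_j)^2+\tfrac12|c_+|^2(\lambda_i-\lambda_j)^2.
\]
On the other hand,
\[
|(Y\Psi)_{ij}|^2=|a_{ij}\mu_j-b_{ji}\mu_i|^2\le\tfrac12|c_-|^2|\mu_i+\mu_j|^2+\tfrac12|c_+|^2|\mu_i-\mu_j|^2.
\]
Now use $|\mu_i+\mu_j|\le\lambda_i+\lambda_j$ and $|\mu_i-\mu_j|^2\le(1+4t^2)(\lambda_i-\lambda_j)^2$, and sum over $i,j$.
\end{proof}

\section{Absence of one-way modular flow}\label{oneway}

Put $A_r=\Lambda\cap L\cap Q_r$. The hypothesis of the next proposition says that, after the modular flow, $R$ is correlated with $L$ essentially only through $\Lambda\cap L$. The conclusion is that $L$ and $R$ are then weakly entangled. We write $I_\psi(X_1:X_2)$ for the mutual information.

\begin{prop}\label{balance}
Let $\rho$ be a pure state which splits along $R$, with $\|K_R\Omega\|\le C_0$. Let $\psi=\rho_t$ and $0<\delta\le1$. Let $S=Q_\ell$, and let $d_S$ be the dimension of its Hilbert space. Suppose that for all large $r$,
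\begin{align}\label{dec}
\left\|\left(\psi-\psi|_{\caB_L}\otimes\psi|_{\caB_R}\right)\big|_{\caB_{(A_r\cup S)^c}}\right\|\le\delta.
\end{align}
Then for every $h>0$ there is a state $\psi'$ with
\[
\|\psi-\psi'\|^2\le C\left(\delta+\frac{1+\log d_S+|t|\sqrt\delta}{h}\right)
\]
and $I_{\psi'}(X_1:X_2)\le2h$ for all finite $X_1\subset L$, $X_2\subset R$. The constant $C$ depends only on $C_0$.
\end{prop}
\begin{proof}
We use the notation of section \ref{mod} for $\rho$, with $\caM_r=\pi(\caB_{\Lambda\cap Q_r})$. Choose a faithful even normal state on $B(\caH)$ which factorizes over $L\setminus S$, $S$, $R\setminus S$ and is tracial on $S$. Let $\varphi$ be its restriction to $\caM$. Then $\sigma^\varphi$ preserves $\pi(\caB_{\Lambda\cap L})''$ and $\pi(\caB_{\Lambda\cap R})''$, and it fixes $\pi(\caB_{\Lambda\cap S})$. Therefore
\begin{align}\label{same}
\pi_t(\caB_X)''=\pi(\caB_X)''\qquad\text{for }X=L,\ R,\ \Lambda\cap L,\ S.
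\end{align}
Put $\xi_r=\varphi_r^{it}D_r^{-it}\Omega$. By Lemma \ref{mart}, $\xi_r$ converges to the vector $\xi=w_t\Omega$, which represents $\psi$ in $\pi_t$. Consider the partition $A=A_r$, $B=L\setminus A_r$, $R$ in the representation $\pi$. Let $K_A,K_B,K_R$ be the random variables of $\xi_r$, and put $Y=K_A-K_B$.

\medskip\noindent\emph{Step 1.} We claim that for every $r$,
\begin{align}\label{ybound}
|\bbE Y|\le C,\qquad\bbE Y^2\le C(1+t^2).
\end{align}
The unitary $\varphi_r^{it}$ is a product of even unitaries on $A$ and on $R$. So we may replace $\xi_r$ by $D_r^{-it}\Omega$. This vector has the same operators $K_A$ and $K_B$ as $\Omega$. Moreover $K_A\in\caM_r$, and $K_B$ commutes with $\caM_r$. Lemma \ref{calc}(a) gives $\|(K_A-K_B)\Omega\|\le C_0+2$. Now Lemma \ref{moment} gives (\ref{ybound}).

\medskip\noindent\emph{Step 2.} We transfer (\ref{dec}) to $\xi_r$. Let $\zeta$ be the vector state of $\xi$ on $B(\caH)$ minus the product of its marginals on $L$ and $R$. It is an even normal functional. Let $\caN_r$ be the even part of $\pi(\caB_{A_r\cup S})'$, and define $\caN_r^t$ in the same way with $\pi_t$. By (\ref{same}), the left side of (\ref{dec}) is $\|\zeta|_{\caN_r^t}\|$. Again by (\ref{same}), the decreasing sequences $\caN_r$ and $\caN_r^t$ have the same intersection.

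Along a decreasing sequence of von Neumann algebras, the norm of a normal functional converges to its norm on the intersection. This follows from weak compactness of the unit ball. Hence $\lim_r\|\zeta|_{\caN_r}\|\le\delta$. Put $B'=B\setminus S$ and $R'=R\setminus S$. Since $\xi_r\to\xi$, the density matrices of $\xi_r$ satisfy
\[
\|D_{B'R'}-D_{B'}\otimes D_{R'}\|_1\le2\delta
\]
for all large $r$.

\medskip\noindent\emph{Step 3.} Put $b=1+\log d_S$. By Lemma \ref{calc}(b),(c),
\[
U_A\xi_r=U_{BR}\xi_r\approx U_{B'R'}\xi_r\approx U_{B'}U_{R'}\xi_r\approx U_BU_R\xi_r,
\]
with total error at most $C(|s|b+\sqrt\delta)$. Let $W=K_R-Y$ and $s_0=\sqrt\delta/b$. Then $\bbE|e^{isW}-1|^2\le C\delta$ for $0\le s\le s_0$. Averaging over $s$, we obtain
\[
\bbE\min(1,s_0^2W^2)\le C\delta.
\]
So the event $\mathcal G=\{s_0|W|\le1\}$ satisfies $\bbP(\mathcal G^c)\le C\delta$ and $\bbE[W^21_{\mathcal G}]\le Cb^2$. Together with (\ref{ybound}), this gives
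\[
\bbE[K_R1_{\mathcal G}]=\bbE Y-\bbE[Y1_{\mathcal G^c}]+\bbE[W1_{\mathcal G}]\le C(b+|t|\sqrt\delta).
\]
Since $K_R\ge0$, Markov's inequality yields
\[
\bbP(K_R>h)\le\eta:=C\delta+C(b+|t|\sqrt\delta)/h.
\]
Thus the $\lfloor e^h\rfloor$ largest eigenvalues of $D_R$ sum to at least $1-\eta$. This property passes from $\xi_r$ to the limit $\xi$. Truncate the Schmidt decomposition of $\xi$ to these terms, using Schmidt vectors of definite parity, and normalize. Let $\psi'$ be the resulting vector state in $\pi_t$. Then $\|\psi-\psi'\|^2\le4\eta$. By (\ref{same}) and monotonicity, every mutual information of $\psi'$ between subsets of $L$ and $R$ is at most $2h$.
\end{proof}

\begin{prop}\label{noper}
If $\nu\ne0$, then no state in $\caP_\nu$ is periodic.
\end{prop}
\begin{proof}
Suppose that $\omega\in\caP_\nu$ is periodic with period $T$. Take $\chi\in\caP_{-\nu}$ and $t_0$ from Lemma \ref{chi}. After stacking $\omega$ with a product state, we may assume that $\omega\otimes\chi$ is trivial. For large $n$, put
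\[
t=nt_0,\qquad\ell=\lceil n^{1/10}\rceil,\qquad S=Q_\ell,\qquad V_\pm=\{|y|\le\pm x,\ |z|\ge\ell/2\}.
\]
Choose an even local unitary $u$ with $\|\omega_t-\omega\circ\Ad u\|\le n^{-10}$. Translating $\omega$ horizontally, we may assume that $u\in\caB_{V_-}$. As $\chi$ is $\tau$-invariant, this translation changes none of the constants below.

Let $\rho=(\omega\otimes\chi)\circ\gamma$ be as in Lemma \ref{strip}. By (\ref{cov}),
\[
\psi:=\rho_t=(\omega_t\otimes\chi_t)\circ\gamma.
\]

\medskip\noindent\emph{Step 1.} We verify (\ref{dec}) with $\delta=O(n^{-10})$. Divide $(A_r\cup S)^c$ into three parts. Let $Z_0$ be the part with $|y|>|x|/2$, and let $Z_\pm$ be the parts with $|y|\le\pm x/2$.

Let $\varepsilon$ be the product state in Lemma \ref{strip}(i). For finite $X\subset Z_0$, the support of $\varepsilon|_{\caB_X}$ is the product of a projection in $\caB_\Lambda$ and a projection in $\caB_{\Lambda^c}$. On each of these two algebras $\psi$ equals $\rho$. So this rank one projection has $\psi$-expectation $1-O(\ell^{-\infty})$, uniformly in $X$. It follows that $\psi$ is within $O(\ell^{-\infty})$ of $\varepsilon|_{\caB_{Z_0}}\otimes\psi|_{\caB_{Z_0^c}}$. It remains to show that $\psi$ nearly factorizes over $Z_-$ and $Z_+$.

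Let $Z_\pm'$ consist of the points which lie within $|z|/10$ of some $z\in Z_\pm$, on the same side of the boundary of $\Lambda$ as $z$. Apply Lemma \ref{lr}(a) separately to $\gamma_\Lambda$ and $\gamma_{\Lambda^c}$. On $\caB_{Z_-\cup Z_+}$, the map $\gamma$ is then within $O(\ell^{-\infty})$ of $\gamma_{Z_-'}\otimes\gamma_{Z_+'}$. So it suffices to show that $\omega_t$ and $\chi_t$ nearly factorize over $Z_-'$ and $Z_+'$.

We have $Z'_\pm\subset V_\pm$. By clustering of $\omega\otimes\chi$, both $\omega$ and $\chi$ factorize over $V_-$ and $V_+$ up to $O(\ell^{-\infty})$. Since $u\in\caB_{V_-}$, the state $\omega_t$ does so up to $O(n^{-10})$. The state $\chi_t$ is obtained from $\chi$ by shifting the observables in $\Lambda$ by $n$ steps to the right. This shift maps $Z_+'\cap\Lambda$ into $V_+$. The points of $Z_-'\cap\Lambda$ have norm at least $9r/10$, because $A_r$ was removed, and they lie within $33^\circ$ of the negative $x$-axis. For large $r$, the shift therefore maps them into $V_-$. Hence $\chi_t$ factorizes over $Z_-'$ and $Z_+'$ up to $O(\ell^{-\infty})$. This proves (\ref{dec}).

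Note that $\log d_S=O(n^{1/5})$. Proposition \ref{balance} with $h=n^{1/4}$ now gives a state $\psi'$ with
\begin{align}\label{weak}
\|\psi-\psi'\|=o(1),\qquad I_{\psi'}(X_1:X_2)\le2n^{1/4}
\end{align}
for all finite $X_1\subset L$ and $X_2\subset R$.

\medskip\noindent\emph{Step 2.} We show that the shift creates more correlation than (\ref{weak}) allows. Fix a square $Q$, independent of $n$, with $I_0:=I_\chi(Q\cap\Lambda:Q\setminus\Lambda)>0$. Choose $M=\lfloor\sqrt n/3\rfloor$ integers $x_j\in[n/4,3n/4]$ at mutual distance at least $\sqrt n$. Put
\[
X_1=\bigcup_j\big((Q\cap\Lambda)+(x_j-n,0)\big),\qquad X_2=\bigcup_j\big((Q\setminus\Lambda)+(x_j,0)\big).
\]
The restriction of $\chi_t$ to $X_1\cup X_2$ is a copy of the restriction of $\chi$ to $\bigcup_j(Q+(x_j,0))$. By clustering, it is within $o(1)$ of $M$ independent copies of $\chi|_{\caB_Q}$. The logarithm of the dimension is $O(M)$, so Fannes' inequality gives
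\[
I_{\chi_t}(X_1:X_2)\ge M(I_0-o(1)).
\]

On the other hand, apply Lemma \ref{lr}(a) with radii $n/10$. On $\caB_{X_1\cup X_2}$, the map $\gamma^{-1}$ is within $o(1)$ of $\gamma_1\otimes\gamma_2$, where $\gamma_1$ and $\gamma_2$ act on finite subsets of $L$ and $R$. So on this algebra, $\omega_t\otimes\chi_t=\psi\circ\gamma^{-1}$ is within $o(1)$ of $\psi'\circ(\gamma_1\otimes\gamma_2)$. By (\ref{weak}), monotonicity and Fannes' inequality,
\[
I_{\chi_t}(X_1:X_2)\le2n^{1/4}+o(M).
\]
The two bounds contradict each other for large $n$.
\end{proof}

\section{Type $III_0$ and limits of translates}\label{zero}

A type $III_0$ factor need not have a nontrivial inner modular automorphism. We handle this case by moving to infinity along the boundary.

We use the following results of Ando and Haagerup \cite{AH}. Let $\caM$ be $\sigma$-finite and let $\caU$ be a free ultrafilter on $\mathbb N$.
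\begin{itemize}
\item The Groh--Raynaud ultrapower $\caQ$ is a von Neumann algebra whose predual is the ultrapower of $\caM_*$. Bounded sequences in $\caM$ give a weakly dense $*$-subalgebra of $\caQ$.
\item Let $e\in\caQ$ be the support of the ultrapower of a faithful normal state. It does not depend on the state, and it commutes with constant sequences. The corner $e\caQ e$ is the Ocneanu ultrapower $\caM^\caU$, and $a\mapsto ae$ is the normal embedding of $\caM$ into it.
\item If $\caM$ is a type $III_0$ factor, then $\caM'\cap\caM^\caU$ equals the asymptotic centralizer, and so it is finite.
\end{itemize}
The last statement extends at once to finite direct sums.

\begin{prop}\label{limit}
Let $\omega^{\otimes N}\in\caP_\nu$, and suppose that the summands of $\caM=\pi_\omega(\caB_\Lambda)''$ are of type $III_0$. Then there is a state $\omega_\infty$ with $\omega_\infty^{\otimes N}\in\caP_\nu$ such that $\caM_\infty=\pi_{\omega_\infty}(\caB_\Lambda)''$ is semifinite.
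\end{prop}
\begin{proof}
Choose $n_j\to\infty$ such that $\omega\circ\tau^{n_j}$ converges weakly$*$ to a state $\omega_\infty$. Product states form a compact set, and $\caP_\nu$ has a translation invariant member. So Lemma \ref{lr}(c) gives $\omega_\infty^{\otimes N}\in\caP_\nu$. Let $(\caH,\pi,\Omega)$ and $(\caH_\infty,\pi_\infty,\Omega_\infty)$ be the GNS triples of $\omega$ and $\omega_\infty$.

Let $\caN\subset\caQ$ be the relative commutant of the constant sequences from $\pi(\caB_\Lambda)$. Then $e\in\caN$, and $e\caN e\subset\caM'\cap\caM^\caU$ is finite. If $c$ is the central support of $e$ in $\caN$, then $c\caN$ is semifinite. The formula $\iota(a)=(\pi(\tau^{n_j}a))_j$ defines a $*$-homomorphism $\iota:\caB_\Lambda^\ev\to\caN$. We shall construct a map to which Lemma \ref{tomi} applies.

For a bounded sequence $x=(x_j)$ in $\caM$, let $x_j^\ev$ be the even parts. Define $V(x)$ by
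\[
\langle\pi_\infty(a)\Omega_\infty,V(x)\pi_\infty(b)\Omega_\infty\rangle=\lim_{j\to\caU}\langle\pi(\tau^{n_j}a)\Omega,x_j^\ev\pi(\tau^{n_j}b)\Omega\rangle,\qquad a,b\in\caB.
\]
The functionals on the right belong to $\caQ_*$. So $V$ extends to a normal unital completely positive map $\caQ\to B(\caH_\infty)$. Its values are even and commute with $\pi_\infty(\caB_{\Lambda^c})$, and $V\circ\iota=\pi_\infty$. The state $\mu=\langle\Omega_\infty,V(\cdot)\Omega_\infty\rangle$ on $\caN$ is normal, with $\mu(c)=\mu(e)=1$.

Haag duality can fail inside a phase \cite{L}, so $V$ need not take values in $\caM_\infty$. We correct this as follows. Choose $\omega'$ such that $\omega_\infty\otimes\omega'$ is trivial. Let $\tilde\caB$ be the algebra of this stack, and let $(\caH_\infty\otimes\caH',\tilde\pi,\tilde\Omega)$ be its GNS triple, with $\tilde\Omega=\Omega_\infty\otimes\Omega'$. Take $\gamma$ from Lemma \ref{strip}. The matrix algebra $\tilde\pi\gamma(\tilde\caB_{Q_r})$ is a tensor factor of $B(\caH_\infty\otimes\caH')$. Let $E_r$ be the slice map onto it given by the marginal of $\tilde\Omega$ on the other factor.

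For $x\in\caN$, the operator $E_r(V(x)\otimes1)$ is even and commutes with $\tilde\pi\gamma(\tilde\caB_{Q_r\setminus\Lambda})$. So it lies in $\tilde\pi(\tilde\caB_\Lambda^\ev)$. Compressing it to $\caH_\infty\otimes\Omega'$, we get a unital completely positive map
\[
\caE_r:\caN\to\caM_\infty^\ev.
\]
Let $\caE$ be a pointwise weak limit point of the $\caE_r$. On $\tilde\pi(\tilde\caB)$ the maps $E_r$ converge pointwise to the identity. Hence $\caE\circ\iota=\pi_\infty$, and $\caE$ is a bimodule map over $\caB_\Lambda^\ev$.

Let $D_{Q_r}$ and $D_{Q_r^c}$ be the two marginals of $\tilde\Omega$. By Lemma \ref{strip}(ii) and Jensen's inequality,
\[
\langle\tilde\Omega,(D_{Q_r}\otimes D_{Q_r^c})\tilde\Omega\rangle=\bbE e^{-2K_{Q_r}}\ge e^{-2C_0}.
\]
The states $\omega_\infty\circ\caE_r$ and $\mu$ are the pullbacks under $V(\cdot)\otimes1$ of $D_{Q_r}\otimes D_{Q_r^c}$ and of the vector state of $\tilde\Omega$. By lower semicontinuity of the norm,
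\begin{align}\label{nonorth}
\|\omega_\infty\circ\caE-\mu\|\le2\sqrt{1-e^{-2C_0}}<2.
\end{align}

The normal part of $\caE$ is again a completely positive bimodule map. If it vanished on $c\caN$, then $\omega_\infty\circ\caE$ would be singular on $c\caN$. It would then be orthogonal to $\mu$, contrary to (\ref{nonorth}). So Lemma \ref{tomi} applies to $c\caN$, and $\caM_\infty^\ev$ is not of type $III$. By Lemma \ref{even}, $\caM_\infty$ is semifinite.
\end{proof}

\section{Kitaev's spin models}\label{spin}

In this section we express the cone algebras in the phase of $\omega_K$ through fermionic ones.

We place two vertices $z_A,z_B$ at each site $z$. We join $z_B$ to $z_A$, $(z+(1,0))_A$ and $(z+(0,1))_A$ by edges of types $1,2,3$. This is the honeycomb graph. Each vertex $v$ carries Majorana operators $b_v^1,b_v^2,b_v^3$ and $c_v^1,\dots,c_v^{2q+1}$. Together they generate a fermion system $\caF$. A \emph{monomial} is a nonzero multiple of a product of these operators. Let $\Theta_v$ be the parity operator at $v$, and let $\Theta_X=\prod_{v\in X}\Theta_v$ for finite $X$. For an edge $e=(v,w)$ of type $j$, with $v$ an $A$-vertex, put $u_e=ib_v^jb_w^j$. The $u_e$ commute with each other. The operator $\Theta_X$ anticommutes with $u_e$ exactly when $e$ has one endpoint in $X$.

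The even polynomials in the Majorana operators at $v$ other than $c_v^1$ form a full matrix algebra $\caA_v$. These algebras generate a spin system $\caA\subset\caF$. Every monomial which is even at each vertex has the form $a\Theta_X$ with $a\in\caA$. For $q=0$, the algebra $\caA_v$ is a qubit, with $\Theta_v=b^1_vb^2_vb^3_vc_v$ and Pauli matrices $\sigma_v^j=ib_v^jc_v\Theta_v$.

Let $\eta$ be a state on $\caF$ of the following kind. All $u_e$ equal $1$, and the $c$'s are in a translation invariant pure quasi-free state with smooth symbol and Chern number $\nu$. If we pair the two copies of each Majorana operator into a complex fermion, we see that $\eta\otimes\eta\in\caP_{\pm\nu}$. Kitaev's state \cite{K} is the gauge projection of $\eta$. On monomials $a\in\caA$ it is given by
\begin{align}\label{kit}
\omega_K(a)=\sum_{X\text{ finite}}\eta(a\Theta_X).
\end{align}
A term vanishes unless $a\Theta_X$ commutes with all $u_e$, so at most one term is nonzero.

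We now fix a gauge. By a \emph{forest} we mean a choice of a neighboring parent for each vertex, without cycles, such that every vertex has finitely many descendants. We count a vertex among its own descendants. Edges from a vertex to its parent are \emph{tree edges}. Every tree is infinite.

For a monomial $a\in\caA$, there is a unique finite set $X_a$ such that $a\Theta_{X_a}$ commutes with $u_e$ for all tree edges $e$. Indeed, take the sum modulo $2$ of the sets of descendants below those tree edges whose $u_e$ anticommutes with $a$. Uniqueness holds because the trees are infinite. The $\Theta_X$ commute with $\caA$, so
\[
J(a)=a\Theta_{X_a}
\]
defines a $*$-homomorphism $J:\caA\to\caF^\ev$. By (\ref{kit}), $\omega_K=\eta\circ J$ for every forest.

\begin{lem}\label{closure}
Let $Y$ be a union of trees and $\pi$ a representation of $\caF$. Let $\Pi$ be the projection onto the subspace where $u_e=1$ for all tree edges in $Y$. Suppose that any two vertices of $Y$ are joined by a sequence of paths in $Y$ along which the product of $\pi(u_e)$ over the non-tree edges converges strongly to $1$. Then
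\[
\pi(J\caA_Y)''\,\Pi=\Pi\,\pi(\caF_Y^\ev)''\,\Pi.
\]
\end{lem}
\begin{proof}
The inclusion $\subset$ is clear. Let $g\in\caF_Y^\ev$ be a monomial. Then $\Pi\pi(g)\Pi=0$ unless $g$ commutes with $u_e$ for all tree edges, so assume that it does. The number of vertices at which $g$ is odd is even. Join them in pairs by the given paths, and multiply $g$ by all $u_e$ on these paths. The result is even at each vertex and commutes with the tree edge variables. So it lies in $J\caA_Y$. On the range of $\Pi$ it converges strongly to $\pi(g)$.
\end{proof}

In the GNS representation of $\eta$, the hypothesis holds when $Y$ is the whole lattice. We follow the ancestors of the two vertices, and join them outside a large ball. Hence $J\caA$ acts irreducibly on the even part of the range of $\Pi$, and $\omega_K$ is pure.

\begin{lem}\label{gauge}
Let $\omega$ be a spin state in the phase of $\omega_K$, and let $\Gamma$ be a cone. There is a state $\eta'$ in the phase of $\eta$ with the following property. If the algebra of $\Gamma$ in $\eta'$ is of type $III_1$, then so is the algebra of $\Gamma$ in $\omega$.
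\end{lem}
\begin{proof}
We include the auxiliary spins in both $\caA$ and $\caF$, and let $J$ act on them as the identity. Lemma \ref{closure} is unaffected. We may thus assume that $\omega=\omega_K\circ\alpha$ for an LGA $\alpha$.

One of $\Gamma,\Gamma^c$ is convex. Its lattice points have one infinite nearest neighbor component $Y_+$, and finitely many other points. Put $Y_-=Y_+^c$. Then $\Gamma\cap\bbZ^2$ differs from one of $Y_\pm$ by a finite set. By Lemma \ref{lr}(b), we may assume that the interaction $\Phi$ of $\alpha$ is concentrated near both $Y_+$ and $Y_-$. Indeed, the factor $\alpha_{Y_+}\otimes\alpha_{Y_-}$ does not change their von Neumann algebras.

Choose a lattice vector $z_0$ pointing into the interior of the convex cone. The sets $Y_{\pm,k}=Y_\pm\pm kz_0$, $k\ge0$, decrease in $k$. There is a constant $C$ with the following two properties. Any two vertices of $Y_\pm$ at distance $D$ are joined in $Y_\pm$ by a path of length at most $C(1+D)$. Also ${\rm dist}(Y_{\pm,k},Y_\mp)\ge k/C-C$.

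For a vertex in $Y_{\pm,k}\setminus Y_{\pm,k+1}$, let its parent be the next vertex on a shortest path in $Y_{\pm,k}$ to $Y_{\pm,k+1}$. These paths have bounded length. We obtain a forest in which $Y_+$ and $Y_-$ are unions of trees. If a vertex is at distance $D$ from the boundary, its descendants lie within $O(1+D)$ of it.

It follows that the terms $J(\Phi(X,t))$ form an interaction on $\caF$, again concentrated near both $Y_\pm$. Its LGA $\alpha'$ satisfies $\alpha'\circ J=J\circ\alpha$, and it fixes $u_e$ for every tree edge. Put $\eta'=\eta\circ\alpha'$ and $\pi=\pi_\eta\circ\alpha'$. Then $\omega=\eta'\circ J$.

We check the hypothesis of Lemma \ref{closure} for $\pi$ and $Y_\pm$. Given two vertices, follow their ancestors until they first enter $Y_{\pm,k}$. Join the two endpoints in $Y_{\pm,k}$ by a path of length $O(k)$. Let $g_k$ be the product of $u_e$ over the non-tree edges of this path. The terms of $J\Phi$ meeting the path have total norm $O(k^{-\infty})$, so $\|\alpha'(g_k)-g_k\|\to0$. Moreover $\pi_\eta(g_k)\to1$ strongly, because $\eta(g_k)=1$ and the supports go to infinity. Hence $\pi(g_k)\to1$ strongly.

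The GNS representation of $\omega$ is a subrepresentation of $\pi\circ J$ on the range of $\Pi$. By Lemma \ref{closure}, $\pi_\omega(\caA_{Y_\pm})''$ is therefore isomorphic to a corner of $\pi(\caF_{Y_\pm}^\ev)''$. Lemma \ref{even} completes the proof.
\end{proof}

\begin{rem}
The proofs do not use a Hamiltonian. To connect with the conjecture, we recall why $\omega_K$ is a gapped ground state in the basic case $q=0$. Take Kitaev's isotropic honeycomb Hamiltonian with a small nonzero three-spin term, and add $-\kappa\sum_pW_p$, where $W_p$ are the plaquette operators. The map $J$ turns it into
\[
\frac i4\sum_{v,w}A^u_{vw}c_vc_w-\kappa\sum_p\prod_{e\in p}u_e.
\]
For $u\equiv1$ the matrix $iA^1$ is gapped, with Chern number $\pm1$ \cite{K}. In the GNS space, $u$ differs from $1$ on finitely many non-tree edges, and $u\equiv1$ is the only such configuration without vortices.

Choose a smooth $F>0$ with $F(\lambda)\ge|\lambda|$, and with equality on the spectrum of $iA^1$. Relative to the ground state, the quadratic part in the sector $u$ is at least $-\frac14\Tr(F(iA^u)-F(iA^1))$. The diagonal entries of $F(iA^u)$ are gauge invariant, and they depend on $u$ beyond distance $r$ only up to $O(r^{-\infty})$. So this trace is at most a constant times the number of vortices. For large $\kappa$, this finite range Hamiltonian therefore has a gap above $\omega_K$.
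\end{rem}

\section{Proof of Theorems \ref{mainf} and \ref{mains}}

\begin{proof}[Proof of Theorem \ref{mainf}]
By Lemma \ref{flat}, we may replace the cone by $\Lambda$. The state $\omega$ is pure, because $\omega^{\otimes N}$ is. By Lemma \ref{even}, the summands of $\caM=\pi_\omega(\caB_\Lambda)''$ are factors of one and the same type.

Suppose that they are semifinite, or of type $III_\lambda$ with $0<\lambda<1$. Then $\omega$ is periodic by Lemma \ref{per}, and so is $\omega^{\otimes N}$. This contradicts Proposition \ref{noper}.

Suppose that they are of type $III_0$. Then Proposition \ref{limit} gives a state $\omega_\infty$ which satisfies the hypothesis of the theorem and has a semifinite half-plane algebra. We have just excluded this. The only remaining type is $III_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mains}]
The state $\omega$ is a pure state of a spin system, so its cone algebra is a factor. The state $\eta'$ of Lemma \ref{gauge} satisfies $\eta'\otimes\eta'\in\caP_{\pm\nu}$. By Theorem \ref{mainf} with $N=2$, its cone algebra is of type $III_1$. By Lemma \ref{gauge}, the cone algebra of $\omega$ is of type $III_1$ as well.
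\end{proof}

\end{document}
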